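\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Kneser's theorem for arbitrarily restricted sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be finite subsets of an Abelian group $G$, and let $R\subset A\times B$ be a set of forbidden pairs in which each element of $A$ or $B$ occurs at most $\Delta$ times. Write $A+_RB=\{a+b:(a,b)\notin R\}$, and suppose that each element of $(A+B)\setminus(A+_RB)$ has at most $L$ representations. We prove that
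$$|A+_RB|\ge\min\{|A+B|,\ |A|+|B|\}-C\Delta\log(2+L/\Delta),$$
with $C$ absolute, and that the error term has the best possible order. When $R$ is a matching and $|A|+|B|>|G|$, this replaces the term $\sqrt{|G|}$ in a theorem of Lev by $O(\log|G|)$; we obtain this consequence in non-Abelian groups too. For sums of distinct elements, it gives the correct order of the error term in a conjecture of Lev recently disproved by Wang.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be finite non-empty subsets of an Abelian group $G$, and let $\nu(z)$ be the number of pairs $(a,b)\in A\times B$ with $a+b=z$. Two classical results bound $|A+B|$ from below in every such group (see \cite{Nat,Lev05}).

\begin{theirtheorem}[Kneser]\label{kneser}
If $H$ is the stabilizer of $A+B$, then $|A+B|\ge|A+H|+|B+H|-|H|$.
\end{theirtheorem}

\begin{theirtheorem}[Kemperman, Scherk]\label{KS}
We have $|A+B|\ge|A|+|B|-\nu(z)$ for each $z\in A+B$.
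\end{theirtheorem}

A basic question of restricted addition, going back to Erd\H{o}s and Heilbronn, is how much of such a bound survives when some pairs may not be added. Given $R\subset A\times B$, put
$$A+_RB=\{a+b:\ (a,b)\in(A\times B)\setminus R\}.$$
We say that $R$ has {\em degree at most} $\Delta$, where $\Delta\ge1$ is an integer, if each $a\in A$ is the first entry of at most $\Delta$ pairs of $R$ and each $b\in B$ is the second entry of at most $\Delta$ pairs. The elements of $(A+B)\setminus(A+_RB)$ are the {\em exceptions}. We denote by $L_R$ the largest value of $\nu$ at an exception, with $L_R=0$ if there is none. Thus $L_R\le\min\{|A|,|B|\}$.

The most studied restriction is $a-b\notin S$, for a finite non-empty set $S$. We then write $A\wedge^SB$, or $A\wedge B$ if $S=\{0\}$. Here one can take $\Delta=|S|$, and $L_R\le L_S\le|S|\,L(G)$, where
$$L_S=\max_z|\{y:\ z-2y\in S\}|,\qquad L(G)=|\{x\in G:\ 2x=0\}|.$$
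Our starting point is the following result of \cite{HLP}, which extends a theorem of Guo.

\begin{theirtheorem}[Hamidoune, L\'opez and Plagne]\label{HLP}
If $G$ is finite and $|A|+|B|=|G|+L_S$, then $|A\wedge^SB|\ge|G|-2|S|$.
\end{theirtheorem}

Pan and Sun \cite{PanSun} obtained analogues of Theorem \ref{KS} for $A\wedge^SB$ when $G$ is elementary Abelian or has cyclic torsion subgroup. For $S=\{0\}$, Y.~Wang \cite{Wang} recently proved Lev's conjecture that $|A\wedge B|\ge|A|+|B|-2-\nu(z)$ for all $z\in A+B$, in every Abelian group. Lev \cite[Conjecture 5.1]{Lev05} had also proposed the stronger inequality
\begin{equation}\label{levconj}
|A\wedge B|\ge\min\{|A+B|,\ |A|+|B|-1\}-2,
\end{equation}
which would transfer both Theorem \ref{kneser} and Theorem \ref{KS} to restricted sums. Wang showed that \eqref{levconj} can fail by $d-2$ in $(\Z/4\Z)^d$, while the positive result of \cite{Wang} bounds the failure in that group only by about $2^d$.

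Much less is known for general $R$. The next result is from \cite{LevII}.

\begin{theirtheorem}[Lev]\label{levsqrt}
If $G$ is finite, $|A|+|B|>|G|$ and $R$ has degree at most $1$, then $|A+_RB|\ge|G|-\sqrt{|G|}-1/2$.
\end{theirtheorem}

Grynkiewicz and R.~Wang \cite{GW} recently gave a version whose error term has order $\min\{|A|,|B|\}^{1/2}$. For sets of any size, Shao and Xu \cite{SX}, extending work of Lev, showed that the presence of an exception forces $|A+_RB|\ge\theta\min\{|A|,|B|\}-O(L_R+\Delta)$, where $\theta$ is the golden ratio. Ouyang \cite{Ouyang} studied restrictions of bounded degree in $\Z$ and $\Z/p\Z$.

Our main result is an inequality of the form \eqref{levconj} that holds for all restrictions and all Abelian groups.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $A$ and $B$ are finite non-empty subsets of an Abelian group and $R\subset A\times B$ has degree at most $\Delta$, then
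$$|A+_RB|\ge\min\{|A+B|,\ |A|+|B|\}-C\Delta\log(2+L_R/\Delta).$$
\end{theorem}

The examples in Section 5 show that the error term is optimal up to the value of $C$, already in cyclic groups. With Theorems \ref{kneser} and \ref{KS} we deduce the following at once.

\begin{corollary}\label{cor}
Put $\mathcal E=C\Delta\log(2+L_R/\Delta)$.
\begin{itemize}
\item[(i)] If $H$ is the stabilizer of $A+B$, then $|A+_RB|\ge|A|+|B|-|H|-\mathcal E$.
\item[(ii)] We have $|A+_RB|\ge|A|+|B|-\nu(z)-\mathcal E$ for each $z\in A+B$. In particular, if there is an exception, then $|A+_RB|\ge|A|+|B|-L_R-\mathcal E$.
\item[(iii)] If $L(G)$ is finite, then $|A\wedge^SB|\ge\min\{|A+B|,|A|+|B|\}-C|S|\log(2+L(G))$.
\end{itemize}
\end{corollary}

Part (ii) replaces the golden ratio by the optimal coefficient $2$. Part (iii) shows that Wang's counterexamples to \eqref{levconj} are the worst possible, up to a constant factor. We do not optimize $C$, and we do not recover the exact constants of Theorem \ref{HLP} or of \cite{Wang}.

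For large sets, commutativity is unnecessary. With the obvious multiplicative notation, we have the following improvement of Theorem \ref{levsqrt}. Recall that $AB=G$ whenever $|A|+|B|>|G|$.

\begin{theorem}\label{large}
Let $A$ and $B$ be non-empty subsets of any finite group $G$, with $|A|+|B|\ge|G|$, and let $R$ have degree at most $\Delta$. Then, for an absolute constant $C$,
$$|A\cdot_RB|\ge|AB|-C\Delta\log(2\min\{|A|,|B|\}).$$
\end{theorem}

Section 2 collects the tools. In Section 3 we count exceptions by an entropy argument, assuming that their differences are almost periods of $B$; this gives Theorem \ref{large}. Section 4 contains a structural result, Proposition \ref{structure}, which supplies that assumption for sets of any size. Theorem \ref{main} and the examples are in Section 5.

\section{Terminology and preliminaries}

In Sections 2 to 4 the group $G$ is finite, and it is Abelian except in Section 3. All implied constants are absolute. For $X\subset G$ and $g\in G$, put
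$$\delta_X(g)=|\{x\in X:\ x+g\notin X\}|=\tfrac12|X\triangle(X+g)|.$$
This function of $g$ is even and subadditive, and $|\delta_X-\delta_{X'}|\le|X\triangle X'|$.

\begin{lemma}\label{period}
Let $X,P\subset G$ and $\tau>0$. If $|P|\ge30\tau$ and $\delta_X\le\tau$ on $P$, then there is a union $\hat X$ of cosets of $\langle P\rangle$ with $|X\triangle\hat X|\le2\tau$.
\end{lemma}

\begin{proof}
We may assume that $0\in P$. Let $H=\langle P\rangle$, and let $mP$ be the $m$-fold sumset. If $mP\ne H$, then $P$ meets at least two cosets of the stabilizer $K$ of $mP$, so repeated use of Theorem \ref{kneser} gives
\begin{equation}\label{growth}
|mP|\ge m|P+K|-(m-1)|K|\ge m|P|/2.
\end{equation}
Hence $mP=H$ for $m=\lceil2|H|/|P|\rceil\le3|H|/|P|$, and $\delta_X\le|H|/10$ on $H$.

Let $\hat X$ be the union of the $H$-cosets more than half filled by $X$. Put $X'=X\triangle\hat X$ and $s=|X'|$. A coset containing $x$ elements of $X$ contributes $x(1-x/|H|)$ to the mean of $\delta_X$ on $H$. This mean is thus at least $s/2$, and $s\le|H|/5$.

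Suppose that $s\ge2\tau$, and now let $m=\lfloor s/(2\tau)\rfloor\ge s/(4\tau)$. On $mP$ we have $\delta_{X'}=\delta_X\le s/2$. Since $\sum_g|X'\cap(X'+g)|=s^2$, we get $|mP|\le2s<|H|$. But then \eqref{growth} gives $|mP|\ge30s/8$, a contradiction.
\end{proof}

As in \cite{BDM}, it is convenient to treat the complement of a sumset as a third summand. A {\em solution} of a triple $(A,B,D)$ of subsets of $G$ is an element $(a,b,d)\in A\times B\times D$ with $a+b+d=0$. The {\em degree} of an element of one of the three sets is the number of solutions that have it in the corresponding position. The {\em excess} of the triple is
$$k=|A|+|B|+|D|-|G|.$$
Given an integer $t\ge1$, we call the triple {\em $t$-critical} if $k\ge-t$, there are at most $t^2$ solutions, and all degrees are at most $t$. Note that if there are at most $t^2$ solutions, then each set has at most $t$ elements of degree $t$ or more.

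A {\em cover} of a family of pairs $(a,b)$, or of solutions $(a,b,d)$, consists of sets $V_A\subset A$ and $V_B\subset B$ such that each member has $a\in V_A$ or $b\in V_B$. Its size is $|V_A|+|V_B|$.

We need the following part of the main theorem of \cite{Gry}.

\begin{theirtheorem}[Grynkiewicz]\label{gry}
Suppose that $|A|,|B|\ge t$ and $\sum_z\min\{t,\nu(z)\}\le t|A|+t|B|-2t^2$. Then there are $A'\subset A$ and $B'\subset B$ with $|A\setminus A'|+|B\setminus B'|\le t-1$ and $A'+B'=\{z:\nu(z)\ge t\}$.
\end{theirtheorem}

\begin{lemma}\label{excess}
If a triple has at most $t^2$ solutions, and the three entries of some solution have degree at most $t$, then its excess is at most $5t$.
\end{lemma}

\begin{proof}
Let $(a,b,d)$ be that solution and put $\Sigma=G\setminus(-D)$, so that $k=|A|+|B|-|\Sigma|$. Each of $a+B$ and $A+b$ has at most $t$ elements outside $\Sigma$. This gives $k\le2t$ if $|A|<t$ or $|B|<t$.

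Otherwise, note that $\sum_z\min\{t,\nu(z)\}\le t|\Sigma|+t^2$. So either $k<3t$, or Theorem \ref{gry} applies. In the second case $A'+B'$ has at most $t$ elements outside $\Sigma$, and Theorem \ref{KS} with $z=a+b$ gives
$$|\Sigma|+3t\ge|(A'\cup\{a\})+(B'\cup\{b\})|\ge|A|+|B|-2t.$$
Thus $k\le5t$.
\end{proof}

The comparison of $\delta_A$ with $\delta_B$ in the next proof is the submodularity argument familiar from Hamidoune's isoperimetric method and from \cite{Tao}.

\begin{lemma}\label{cover}
Let $(A,B,D)$ be $t$-critical. If $\delta_B\le\tau$ on a set $P$ with $|P|\ge4t$, then the solutions have a cover of size $O(\tau+t)$.
\end{lemma}

\begin{proof}
At most $4\tau$ elements $b\in B$ satisfy $b+g\notin B$ for more than a quarter of the $g\in P$. If they cover the solutions, we are done. Otherwise there is a solution $(a_0,b_0,d_0)$ for which $P'=\{g\in P:b_0+g\in B\}$ has at least $3t$ elements.

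For $g\in P'$, consider the triple $(A\cup(A+g),B\cap(B-g),D)$. It has the solution $(a_0,b_0,d_0)$, and its excess is $k+\delta_A(g)-\delta_B(g)$. For each of its solutions $(x,y,d)$, one of $(x,y,d)$ and $(x-g,y+g,d)$ is a solution of $(A,B,D)$. So Lemma \ref{excess} applies with $2t$ in place of $t$, and $\delta_A(g)\le\tau+11t$.

Let $(a,b,d)$ be any solution of $(A,B,D)$. Since $d$ has degree at most $t$, at most $t$ elements $g$ satisfy both $a-g\in A$ and $b+g\in B$. One of these two conditions therefore fails for at least a third of the $g\in P'$. The first does so for at most $3(\tau+11t)$ elements $a$, and the second for at most $3\tau$ elements $b$. These elements form a cover.
\end{proof}

\section{The lower bound for large sets}

In this section $G$ is any finite group, written multiplicatively, and $\delta_B(g)=|\{x\in B:xg\notin B\}|$. We still have $\delta_B(gg')\le\delta_B(g)+\delta_B(g')$. Let $R$ have degree at most $\Delta$, let $E$ be the set of exceptions, and put
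$$E_t=\{e\in E:\ \nu(e)\le t\},\qquad F(t)=\sum_{e\in E}\min\{1,\nu(e)/t\}.$$

The next proof uses a principle known from the entropy theory of random walks \cite{KV}: averaging a measure with a distant translate raises its entropy. The translates are chosen greedily, in the spirit of Chang's lemma. We use a single measure for all the scales $t$, which is why only one logarithm appears.

\begin{proposition}\label{count}
Let $\kappa,\lambda\ge1$ and $\cT=\{\lambda,2\lambda,\dots,2^J\lambda\}$, where $2^J\lambda\ge L_R$. Suppose that for each $t\in\cT$ there is a set $E_t^*\subset E_t$ such that
\begin{itemize}
\item[(a)] the pairs $(a,b)\in A\times B$ with $ab\in E_t\setminus E_t^*$ have a cover of size at most $\kappa t$;
\item[(b)] $\delta_B(e^{-1}e')\le\kappa t$ for all $e,e'\in E_t^*$.
\end{itemize}
Then $F(\lambda)=O\big(\kappa\Delta(J+1+\log(1+Q/\Delta))\big)$ with $Q=|B|$. If $G$ is Abelian, the same holds with $Q=\kappa2^J\lambda$.
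\end{proposition}

\begin{proof}
Given a random element $Z$ of $G$, call $x\in G$ {\em unstable} if, with probability more than $1/4$, exactly one of $x$ and $xZ$ lies in $B$. There are at most $8\,\mathbb E\,\delta_B(Z)$ unstable elements. Call $g$ {\em resolved} if, whenever $x\in B$ and $xg\notin B$, at least one of $x$ and $xg$ is unstable.

\smallskip\noindent\underline{Step 1}: an entropy increment.
For a probability measure $\mu$ on $G$, put
$$\Psi(\mu)=\sum_z\psi(\mu(z)),\qquad\psi(u)=-u\log(u+1/Q).$$
Then $\Psi\le\log Q$ and $\psi''(u)\le-1/(u+1/Q)$.

Suppose that $g$ is unresolved and $\delta_B(g)\le\kappa2^J\lambda$. Choose $x\in B$ with $xg\notin B$ such that neither is unstable, and let
$$\Gamma=\{z:\ xz\in B,\ xgz\notin B\}.$$
We have $|\Gamma|\le|B|$, and $|\Gamma|=\delta_B(g)$ if $G$ is Abelian. Thus $|\Gamma|\le Q$. Let $\mu$ and $\mu'$ be the laws of $Z$ and $gZ$. Then $\mu(\Gamma)\ge1/2$, while $\mu'(\Gamma)\le\Pr(xgZ\in B)\le1/4$. Since $\Psi(\mu')=\Psi(\mu)$, the bound on $\psi''$ and the Cauchy--Schwarz inequality give
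\begin{equation}\label{increment}
\Psi\Big(\frac{\mu+\mu'}2\Big)-\Psi(\mu)\ge\frac18\sum_{z\in\Gamma}\frac{(\mu(z)-\mu'(z))^2}{\mu(z)+\mu'(z)+1/Q}\ge\frac18\cdot\frac{(1/4)^2}{3}=\frac1{384}.
\end{equation}

\smallskip\noindent\underline{Step 2}: the construction.
Call $t\in\cT$ {\em active} if $|E_t^*|>\Delta$. For each active $t$, fix $e_t\in E_t^*$ and put $P_t=\{e^{-1}e_t:e\in E_t^*\}$. We treat the active values in increasing order. At the first one, we start with $Z$ uniform on $P_t$. At each active $t$, as long as some $g\in P_t$ is unresolved, we replace the law of $Z$ by the average of the laws of $Z$ and $gZ$.

Initially $\Psi\ge-\log(1/\Delta+1/Q)$, so \eqref{increment} shows that the process ends. Let $m_t$ be the number of operations made at $t$, counting the initial choice as one. Then
$$\sum_{t\in\cT}m_t\le1+384\log(1+Q/\Delta).$$
By (b) and subadditivity, an operation at $t$ raises $\mathbb E\,\delta_B(Z)$ by at most $\kappa t$. So when we have finished with $t$, the set $U_t$ of unstable elements satisfies $|U_t|\le8\kappa\sum_{s\le t}m_ss$, where $s$ runs over $\cT$.

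\smallskip\noindent\underline{Step 3}: counting.
Let $t$ be active, let $(a,b)\in A\times B$ satisfy $ab=e\in E_t^*$, and put $g=e^{-1}e_t$. Then $bg=a^{-1}e_t$, and this lies in $B$ for only $\nu(e_t)\le t$ values of $a$. In all other cases $b\in U_t$ or $a^{-1}e_t\in U_t$, because $g$ is resolved. These pairs thus have a cover of size at most $t+2|U_t|$.

Every representation of an exception belongs to $R$, so an element of a cover lies in at most $\Delta$ of them. With (a), we obtain
$$T_t:=\sum_{e\in E_t}\nu(e)\le\Delta\Big(\kappa t+t+16\kappa\sum_{s\le t}m_ss\Big).$$
This also holds for inactive $t$, since $E_t^*$ then contributes at most $\Delta t$. Finally, $\min\{1,\nu(e)/\lambda\}\le2\nu(e)/t$ for the least $t\in\cT$ with $t\ge\nu(e)$. Therefore
$$F(\lambda)\le2\sum_{t\in\cT}\frac{T_t}t\le4\kappa\Delta(J+1)+64\kappa\Delta\sum_{s\in\cT}m_s,$$
and the result follows.
\end{proof}

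\begin{proof}[Proof of Theorem \ref{large}]
By symmetry we may assume that $|B|\le|A|$. We have $|Be^{-1}\cap A^{-1}|=\nu(e)$. Hence, for all $e,e'\in G$,
\begin{equation}\label{dense}
\delta_B(e^{-1}e')=|Be^{-1}\setminus Be'^{-1}|\le\nu(e)+|G\setminus(A^{-1}\cup Be'^{-1})|=\nu(e)+\nu(e')+|G|-|A|-|B|.
\end{equation}
So Proposition \ref{count} applies with $E_t^*=E_t$, $\kappa=2$, $\lambda=1$ and $J=\lceil\log_2|B|\rceil$. It remains to note that $F(1)=|E|$.
\end{proof}

\section{The critical triples for Abelian groups}

Inequality \eqref{dense} holds for all $A$ and $B$, but it is useful only when $|A|+|B|$ is not much below $|G|$. We now show that a critical triple either has a small cover or reduces to that situation inside a subgroup. The first step is to describe $B$.

\begin{lemma}\label{key}
There is an absolute constant $M$ with the following property. Let $(A,B,D)$ be $t$-critical, with $0\in A\cap B\cap D$ and $|A|,|D|\ge Mt$. Then one of the following holds.
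\begin{itemize}
\item[(i)] We have $\delta_B\le2Mt$ on a set of at least $4t$ elements.
\item[(ii)] There is a subgroup $H\ne G$ with $|H|\ge1000t$ and $|(B+H)\setminus(B\cup H)|\le200t$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $M$ large enough for all the estimates below. Call a pair $(X,Y)$ of subsets of $G$ {\em admissible} if the triple $(X,B,Y)$ satisfies these conditions:
\begin{itemize}
\item[(A1)] $0\in X\cap Y$, $X\cap(-Y)=\{0\}$ and $|X|\ge|Y|\ge10t$;
\item[(A2)] the excess is at least $-2t$, and there are at most $t^2$ solutions;
\item[(A3)] the element $0\in X$ and all elements of $B$ have degree at most $t$;
\item[(A4)] the degree $|X\cap(-B)|$ of $0\in Y$ is at most $t+t\sqrt{t/|Y|}$.
\end{itemize}
Admissible pairs exist: delete from $A$ the fewer than $t$ non-zero elements of $A\cap(-D)$, and order the remaining set and $D$ by size. Fix an admissible pair with $N=|Y|$ minimal. Degrees now refer to $(X,B,Y)$.

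Suppose that $N\le Mt$. At least $9t$ elements $y\in Y$ have degree at most $t$. For each of them, all but $t$ elements of $B+y$ lie in $G\setminus(-X)$, a set of size at most $|B|+N+2t$. So $\delta_B(y-y')\le N+4t$ for any two of them, and (i) holds. From now on let $N>Mt$, and put $\varepsilon=\sqrt{t/N}$.

For $x\in X$, consider the Dyson transform
$$X'=X\cup(x+Y),\qquad Y'=Y\cap(X-x).$$
It preserves the excess, and $|Y'|=N-\phi(x)$, where $\phi(x)=|(x+Y)\setminus X|$. Send each solution $(x+y,b,y')$ of $(X',B,Y')$ with $x+y\notin X$ to $(x+y',b,y)$, and keep the other solutions unchanged. Since $y\notin Y'$, this is an injection into the solutions of $(X,B,Y)$, and it preserves $b$. Thus $(X',Y')$ satisfies (A1), (A2) and (A3), unless $x$ belongs to
$$X_0=\{x\in X:\ |(x+Y)\cap X|<10t\}.$$
The degree in (A4) grows by at most the degree of $x$. If $x\notin X_0$ and $\phi(x)>0$, the minimality of $N$ therefore shows that the degree of $x$ exceeds
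$$t^{3/2}\big((N-\phi(x))^{-1/2}-N^{-1/2}\big)\ge\varepsilon^3\phi(x)/2.$$
Summing and using (A2), we get
\begin{equation}\label{stuck}
\sum_{x\in X\setminus X_0}\phi(x)\le2\varepsilon N^2.
\end{equation}

\smallskip\noindent\underline{Case 1}: $|X_0|\le N/1000$.

Then $\sum_{y\in Y}\delta_X(y)=\sum_{x\in X}\phi(x)\le N^2/500$, so $\delta_X\le N/250$ on at least half of $Y$. Lemma \ref{period} gives a set $\hat X$ with $|X\triangle\hat X|\le0.01N$, whose stabilizer $H$ has at least $N/2$ elements. For $y\notin H$ we have $\delta_X(y)\ge|H|-0.01N\ge0.4N$. It follows that $|Y\cap H|\ge0.99N$.

The set $-B$ misses $\hat X$, since an element $b$ with $-b\in\hat X$ would have degree at least $0.98N$. In particular $H\cap\hat X=\emptyset$. As $|X|\ge N$, the set $\hat X$ is non-empty, so $H\ne G$.

Let $\Lambda=G\setminus(\hat X\cup(-B))$. By (A2), $|\Lambda|\le1.02N$. By (A3), all but $t$ elements of $Y\cap H$ lie in $\Lambda$. Hence $|\Lambda\setminus H|\le0.04N$. We draw three conclusions.
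\begin{itemize}
\item Each $x\in X\setminus(\hat X\cup H)$ has degree at least $0.95N$. There are thus at most $t$ such elements.
\item If $y\in Y\setminus H$ and $-y\notin\hat X$, then $\hat X+y$ differs from $\hat X$ and misses $H$. So it contains an $H$-coset outside $\hat X\cup H$, and $y$ has degree at least $|H|-0.05N$. There are thus at most $t$ such elements.
\item If $y\in Y\setminus H$ and $-y\in\hat X$, then $-y\in\hat X\setminus X$ by (A1).
\end{itemize}
Together they give $|X|+|Y|\le|\hat X|+|X\cap H|+|Y\cap H|+2t$. Moreover,
$$|B|=|B\cap H|+|G|-|\hat X|-|H|-|\Lambda\setminus H|.$$
Lemma \ref{excess}, applied in $H$ with $2t$ in place of $t$, gives $|X\cap H|+|B\cap H|+|Y\cap H|\le|H|+10t$. Comparing with (A2), we find $|\Lambda\setminus H|\le14t$. Since $-(B+H)$ misses $\hat X$, this proves (ii).

\smallskip\noindent\underline{Case 2}: $|X_0|>N/1000$.

Let $X_1$ be the set of elements of $X_0$ of degree at most $t$. Then $|X_0\setminus X_1|\le t$ and $|X_1|\ge N/2000$. By (A2) and (A4), the set $W=G\setminus(X\cup(-B))$ has at most $N+4t$ elements. For $x\in X_1$ we have $|(x+Y)\setminus W|\le11t$, and hence $|(x+Y)\triangle W|\le26t$. So $\delta_Y\le26t$ on $X_1-X_1$.

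By Lemma \ref{period}, there is a set $\hat Y$ with $|Y\triangle\hat Y|\le52t$ whose stabilizer $K$ has a coset $\omega$ containing $X_1$. In particular $|K|\ge N/2000$. We partition $G$ into three unions of $K$-cosets.
\begin{itemize}
\item $\cW=\omega+\hat Y$. It satisfies $|\cW\triangle W|\le78t$.
\item $\cX$ is the union of $\omega$ and the cosets at least half filled by $X$. It misses $\cW$, because $|\cW\cap X|\le78t$.
\item $\cB$ is the rest. Each of its cosets contains at least $|K|/3$ elements of $-B$.
\end{itemize}
They have the following properties.
\begin{itemize}
\item[(a)] If a coset $\xi$ contains more than $100t$ elements of $X$, then $\xi+\hat Y$ misses $-B$. Otherwise some $b$ has degree more than $48t$. In particular, $\cX+\hat Y$ misses $-B$.
\item[(b)] We have $(\cX\setminus\omega)+\hat Y\subset\cX$. Otherwise at least $|K|/2-t$ elements of $X\setminus X_0$ have $\phi\ge|K|/2-52t$, contrary to \eqref{stuck}.
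\item[(c)] If $x\in X$ and $x+\hat Y$ meets $\cB$, then $x$ has degree at least $|K|/3-52t>t$. So there are at most $t$ such elements, and $\hat Y\cap\cB=\emptyset$ by (A3).
\end{itemize}

\smallskip\noindent\underline{Case 2.1}: $\hat Y$ contains at least two cosets of $K$.

Put $\cX_1=\cX\setminus\omega$. If $\cX_1$ were empty, every $x\in X$ would have $\phi(x)\ge|\hat Y|/4-52t\ge N/5$. Then \eqref{stuck} and $|K|\le|\hat Y|/2$ would give $|X|\le10\varepsilon N+|K|+t<N$. So $\cX_1\ne\emptyset$.

Next, suppose that $\xi+y=\omega$ for a coset $\xi\subset\cX_1$ and some $y\in\hat Y$. Take $y'\in\hat Y\setminus(y+K)$. By (b), $\xi+y'\subset\cX_1$, and then $\omega+y'=\xi+y'+y\subset\cX$. This is impossible, as $\omega+y'\subset\cW$. Therefore the stabilizer $H$ of $\cX_1$ contains $\hat Y$. It also contains $K$, and $H\ne G$.

By (a), $-B$ misses $\cX_1$, and hence so do $H$ and $-(B+H)$. By (c), $\hat Y\subset\omega\cup\cW\subset\omega+H$, so that $\omega\cup\cW\subset H$. Thus $\cB\setminus H=G\setminus(\cX_1\cup H)$ is a union of $H$-cosets. By (c), it contains at most $t$ elements of $X$. It contains at most $78t$ elements of $W$, and its other elements lie in $-B$. This proves (ii).

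\smallskip\noindent\underline{Case 2.2}: $\hat Y=y+K$.

Here $K\ne G$, since $\cX$ and $\cW$ are disjoint and non-empty. By (b) and a count of cosets, $\cX\cup\cW$ is the disjoint union of $\cX+y$ and one coset $\xi$. By (a), $-B\subset\cB\cup\xi$. If $x\in X\cap\cB$, then $x+y\in\cB\cup\xi$. So (c) shows that $\cB\setminus(-B)$ has at most $79t$ elements outside $\xi-y$. If $\xi$ meets $-B$, then (a) gives in addition $|\cB\setminus(-B)|\le179t$.

By (c), either $y\in\cX+y$ or $y\in\xi$. In the first case $0\in\cX\cap(-B)$, so $\xi=K$, and (ii) holds with $H=K$. In the second case $\xi-y=K$, and (ii) again holds with $H=K$ if $\xi$ misses $-B$. There remains the case where $\xi=\hat Y$ meets $-B$. By (A3), it does so in at most $53t$ elements. Hence $|\cB\triangle(-B)|\le232t$, so $\delta_B\le232t$ on $K$, and (i) holds.
\end{proof}

We can now prove the structural result. The term $-k$ in its statement keeps the errors from accumulating along a chain of subgroups.

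\begin{proposition}\label{structure}
There is an absolute constant $c$ with the following property. For each $t$-critical triple $(A,B,D)$ of excess $k$, there is a set $D^*\subset D$ such that
\begin{itemize}
\item[(a)] the solutions $(a,b,d)$ with $d\notin D^*$ have a cover of size at most $ct$;
\item[(b)] $\delta_B(d-d')\le ct-k$ for all $d,d'\in D^*$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|G|$, with $c$ large in terms of $M$. We may assume that there is a solution and, after translating the sets, that it is $(0,0,0)$. Then $k\le5t$ by Lemma \ref{excess}.

If $|A|<Mt$, take $D^*=\emptyset$. If $|D|<Mt$, take $D^*=D$; here \eqref{dense} gives $\delta_B(d-d')\le2t+|D|-k$. Otherwise Lemma \ref{key} applies. In its case (i), Lemma \ref{cover} allows $D^*=\emptyset$. So let $H$ be as in its case (ii). Put $B_0=B\cap H$, and let $\cJ$ be the set of cosets other than $H$ that meet $B$. Then
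$$|B|=|B_0|+|\cJ||H|-h,\qquad0\le h\le200t,$$
and $\delta_B\le\delta_{B_0}+h$ on $H$. If $|B_0|\le1000t$, Lemma \ref{cover} with $P=H$ again allows $D^*=\emptyset$. Assume therefore that $|B_0|>1000t$, and put $\sigma=201t$.

For $I\in G/H$, write
$$A_I=A\cap I,\qquad D_I=D\cap(-I),\qquad w(I)=|H|-|A_I|-|D_I|.$$
We denote the coset $H$ by $0$. Note that $\sum_Iw(I)=|B|-k$. Since the degrees are at most $t$, and $h+t\le\sigma$, we have
\begin{equation}\label{dagger}
A_I\ne\emptyset\ \Longrightarrow\ \sum_{J\in\cJ}|D_{I+J}|\le\sigma,
\qquad
D_I\ne\emptyset\ \Longrightarrow\ \sum_{J\in\cJ}|A_{I-J}|\le\sigma.
\end{equation}
In particular, $A^\flat=\bigcup_{J\in\cJ}A_{-J}$ and $D^\flat=\bigcup_{J\in\cJ}D_J$ have at most $\sigma$ elements each.

Call a coset $I\ne0$ {\em light} if $|A_I|,|D_I|\le\sigma$, and {\em heavy} otherwise. Let $\mathcal A$ be the set of cosets meeting $A\setminus A^\flat$, and let $u$ of them be light. In $G/H$, the element $0$ has exactly one representation in $\mathcal A+(\cJ\cup\{0\})$. By Theorem \ref{KS}, the set $(\mathcal A+\cJ)\setminus\mathcal A$ has at least $|\cJ|$ elements, and by \eqref{dagger} they are all light. So there are at least $|\cJ|+u$ light cosets. In the same way there are at least $|\cJ|+v$, where $v$ counts the light $I$ for which $D_I$ meets $D\setminus D^\flat$. With $m=\max\{u,v\}$, we obtain
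$$\sum_{I\text{ light}}w(I)\ge(|\cJ|+m)|H|-2m\sigma-|A^\flat|-|D^\flat|,$$
and therefore
\begin{equation}\label{budget}
m(|H|-2\sigma)+\sum_{I\text{ heavy}}w(I)+\big(w(0)-|B_0|\big)\le|A^\flat|+|D^\flat|-h-k\le403t.
\end{equation}

We have $w(I)\ge-|A_I\cap(-D_I)|$ and $|A\cap(-D)|\le t$, so the negative values of $w$ add up to at least $-t$. If $(A_I,B_0,D_I)$ has a solution, then Lemma \ref{excess}, applied in $H$ after a translation, gives $w(I)\ge|B_0|-5t$. This holds for $I=0$. Since $|H|-2\sigma\ge598t$, inequality \eqref{budget} now yields
$$m=0,\qquad w(0)\le|B_0|+404t,\qquad w(I)\le409t\ \text{ for heavy }I.$$
Consequently, for heavy $I$, the triple $(A_I,B_0,D_I)$ has no solution. Nor can a heavy $I$ have $0<|A_I|\le\sigma$: the degree bound at an element of $A_I$ would give $|D_I|\le|H|-|B_0|+t$, and so $w(I)\ge|B_0|-t-\sigma>409t$.

Consider a solution $(a,b,d)\notin H^3$, with $a\in I$. If $b\in H$, then $I\ne0$ and $I$ is light. If $b\notin H$, then $|A_I|\le\sigma$ by \eqref{dagger}, so $I$ is light or $I=0$. Whenever $I$ is light we have $a\in A^\flat$, because $m=0$. In all cases, either $a\in A^\flat$, or $a\in A_0$ and $|A_0|\le\sigma$. Three possibilities remain.

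If $|A_0|\le\sigma$, then $A^\flat\cup A_0$ covers all the solutions, and we take $D^*=\emptyset$.

If $|A_0|>\sigma\ge|D_0|$, take $D^*=D_0$, with the cover $A^\flat$. For $d,d'\in D_0$, inequality \eqref{dense} in $H$ gives
$$\delta_B(d-d')\le h+2t+|H|-|A_0|-|B_0|=h+2t+|D_0|+w(0)-|B_0|\le807t.$$

Finally, let $|A_0|,|D_0|>\sigma$. By \eqref{dagger}, $A^\flat=D^\flat=\emptyset$. All solutions thus lie in $H^3$, and in particular $w(I)\ge0$ for $I\ne0$. By \eqref{budget}, the excess of $(A_0,B_0,D_0)$ in $H$ satisfies
$$k'=|B_0|-w(0)\ge k+h.$$
So this triple is $t$-critical in $H$. The set $D^*$ given by the induction hypothesis satisfies (a). It also satisfies (b), since $\delta_B(d-d')\le ct-k'+h\le ct-k$.
\end{proof}

\section{The lower bound for sets of any size}

\begin{proof}[Proof of Theorem \ref{main}]
The group generated by $A\cup B$ has a finite quotient into which $A$, $B$ and $A+B$ map injectively, so we may assume that $G$ is finite. We may also assume that $|A+_RB|\le|A|+|B|$. We use the notation $E$, $E_t$ and $F$ of Section 3.

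The function $F$ is non-increasing. Let $\lambda$ be the least of the numbers $\Delta,2\Delta,4\Delta,\dots$ with $F(\lambda)\le\lambda$. For an integer $t\ge\lambda$, the inequality $F(t)\le t$ gives
$$|E\setminus E_t|\le t,\qquad\sum_{e\in E_t}\nu(e)\le t^2.$$
Let $-D^{(t)}$ be the complement of $(A+_RB)\cup(E\setminus E_t)$ in $G$. The solutions of $(A,B,D^{(t)})$ correspond to the representations of the elements of $E_t$. Since $\Delta\le t$, this triple is $t$-critical.

Apply Proposition \ref{structure} to it, and put $E_t^*=E_t\cap(-D^*)$. The hypotheses of Proposition \ref{count} then hold with $\kappa=c+1$ and with the least $J\ge0$ such that $2^J\lambda\ge L_R$. As $2^J\lambda\le\lambda+2L_R$, we get
$$F(\lambda)=O\big(\Delta\log(2+L_R/\Delta)+\Delta\log(1+\lambda/\Delta)\big).$$
If $\lambda>\Delta$, then $\lambda/2<F(\lambda/2)\le2F(\lambda)$. In every case it follows that
$$\lambda=O\big(\Delta\log(2+L_R/\Delta)\big).$$

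If $E_\lambda=\emptyset$, then $|E|\le\lambda$, that is, $|A+_RB|\ge|A+B|-\lambda$. Otherwise $(A,B,D^{(\lambda)})$ has a solution. By Lemma \ref{excess} its excess is at most $5\lambda$, and so $|A+_RB|\ge|A|+|B|-6\lambda$.
\end{proof}

\noindent{\bf Examples.} The first two examples show that the error term of Theorem \ref{main} has the right order whatever the ratio $L_R/\Delta$. The third concerns Corollary \ref{cor} (iii).

\begin{enumerate}
\item This example adapts a construction of Garc\'{\i}a-Marco and Knauer \cite{GK} for Cayley graphs of dihedral groups. Let $d\ge1$, and let $G$ be cyclic of order $3^d\Delta$. Let $H_i$ be its subgroup of order $3^i\Delta$. Put $u_0=0$, choose $u_i\in H_i\setminus H_{i-1}$ for $1\le i\le d$, and define
$$A=B=H_0\cup\bigcup_{i=1}^d(u_i+H_{i-1}),\qquad E=\bigcup_{i=0}^d(2u_i+H_0),\qquad R=\{(a,b):a+b\in E\}.$$
Then $|A|+|B|=|G|+\Delta$, so $A+B=G$. Define the level of $x$ as the least $i$ with $x\in H_i$. If the larger of the levels of $a,b\in A$ is $i\ge1$, then $a+b$ lies in $2u_i+H_{i-1}$ when the levels agree, and in $u_i+H_{i-1}$ otherwise. So $a+b\in E$ forces $a$ and $b$ to have the same level $i$, with $a+b\in2u_i+H_0$. Hence $R$ has degree $\Delta$, and
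$$L_R=3^{d-1}\Delta,\qquad|A+_RB|=|G|-(d+1)\Delta=|G|-\Delta\big(2+\log_3(L_R/\Delta)\big).$$
For $3^d\ge\Delta$, this also shows that Theorem \ref{large} is optimal.

\item Let $H$ be a subgroup of order $\Delta$, and let $g\notin H$. Take $A=\{0\}\cup(g+H)$, $B=H$ and $R=\{0\}\times H$. Then $L_R=1$, and $|A+_RB|=\min\{|A+B|,|A|+|B|\}-\Delta$.

\item For $d\ge3$, Wang \cite[Theorem 1.3]{Wang} found subsets $A'$ and $B'$ of $G'=(\Z/4\Z)^d$ with $|A'|+|B'|=|G'|$, $A'+B'=G'$ and $|A'\wedge B'|=|G'|-d-1$. Let $K$ be an Abelian group of odd order, and put $G=G'\times K$, $A=A'\times K$, $B=B'\times K$ and $S=\{0\}\times K$. Then
$$|A\wedge^SB|=\min\{|A+B|,|A|+|B|\}-|S|\,(1+\log_2L(G)).$$
\end{enumerate}

\end{document}
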